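\documentclass{article}
\usepackage{amsmath}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\begin{center}
{\bf \Large Note on Unitarity and the Diffraction Cone\\ in High Energy Proton Dissociation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An earlier impact parameter analysis of single diffraction favoured pomeron flux renormalization over an energy dependent pomeron intercept, but it had to assume the phases of the amplitudes. Here two unitarity bounds are derived which need no information on phases, helicities or the number of channels. Let the proton be a disc of radius $R$ with an edge of width $1/\mu$. If a fixed fraction of the diffractive cross section lies at $|t|\le k^2$, the Pumplin limit is lowered by a factor $\exp(-c\mu/k)$. For an exponential cone of slope $B\ll R/\mu$ the factor is $\exp(-\mu^2B/6)$. Both exponents are shown to be asymptotically optimal. For an edge of fixed width, flux renormalization then violates unitarity by a power of $s$ as $s\to\infty$. An energy dependent intercept fails too, unless it drops below one or the cone almost stops shrinking.
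\end{abstract}

\section{Introduction}

Exchange of a pomeron with intercept $1+\epsilon$ makes diffractive cross sections rise like $s^{2\epsilon}$, which unitarity cannot allow indefinitely. Two well known remedies are to renormalize the pomeron flux \cite{G,GM} and to let the trajectory depend on $s$ \cite{ES}. Renk \cite{Renk} compared them in impact parameter space. He found that only the first shows the slow central growth seen in elastic scattering, and preferred it for that reason.

To see what unitarity demands, let $\Gamma(b)$ be the elastic profile function, taken to be real. Let $\phi({\bf b})$ be the vector whose components are the profiles of any chosen set of inelastic diffractive states, labelled by mass, helicities and internal momenta. With $t=-q^2$,
\begin{equation}
\hat\phi({\bf q})=\int d^2b\,e^{i{\bf q}\cdot{\bf b}}\phi({\bf b}),\qquad
\frac{d\sigma}{dt}=\frac{\|\hat\phi\|^2}{4\pi},\qquad
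\sigma=\int d^2b\,D(b),\quad D=\|\phi\|^2 .
\end{equation}
The probability $D$ has a ceiling,
\begin{equation}\label{ceil}
D(b)\le P(b),\qquad P=2\Gamma-\Gamma^2\quad\text{or}\quad P=\Gamma-\Gamma^2 .
\end{equation}
The first form is plain unitarity. The second is Pumplin's bound \cite{Pumplin}, which holds if the Good--Walker eigenamplitudes \cite{GW} lie between 0 and 1. Conversely, any $\phi$ obeying (\ref{ceil}) is admissible at fixed $s$. The matrix $T=vv^\dagger$ with $v=(\sqrt\Gamma,\phi/\sqrt\Gamma)$ has first column $(\Gamma,\phi)$, and its nonzero eigenvalue $\Gamma+D/\Gamma$ is at most 2 or 1, respectively. Thus $1-T$ is a contraction, which nondiffractive channels can complete to a unitary matrix.

Bounds of this kind were developed in \cite{Caneschi,SH} and suggest that diffraction is peripheral, as in the model of \cite{Humble}. More recently, Block et al.\ \cite{Edge,BDHH} found evidence that the proton has an edge of constant width, so that the Pumplin limit $\sigma_{tot}/2-\sigma_{el}$ grows like $\ln s$. Troshin and Tyurin \cite{TT} extended the limit to $\Gamma>1$, where it also grows like $\ln s$ in their model. The renormalized flux gives an asymptotically constant cross section and passes these integrated tests. The pointwise test (\ref{ceil}) cannot be applied directly, since $D$ is not measured.

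The additional input used here is the width of the $t$ distribution. By the uncertainty principle, a narrow cone requires amplitudes that are broad in ${\bf b}$. These cannot fit inside a thin edge and must be small enough to fit under its tails. The uncertainty principle was applied to inelastic impact parameters in \cite{Webber,HP}, to bound $\langle b^2\rangle$ from below. To my knowledge the bounds obtained below are new.

Section 2 recalls the analysis of \cite{Renk} and specifies the edge. Sections 3 and 4 derive the two bounds and their optimality, and Section 5 applies them to the two prescriptions.

\section{The profile function analysis}

The diffractive profile used in \cite{Renk} is, in the present normalization,
\begin{equation}
\psi(b)=\int\frac{d^2q}{(2\pi)^2}\,e^{-i{\bf q}\cdot{\bf b}}\sqrt{4\pi\,d\sigma/dt}.
\end{equation}
The triangle inequality gives $D(b)\le\psi(0)^2$ for every $\phi$ with this cross section. So $\psi(0)^2$ is the largest possible central value. Moreover, for any isotropic probability density $p$, the channels $\phi_{\bf c}({\bf b})=\sqrt{p({\bf c})}\,\psi({\bf b}-{\bf c})$ have the same $d\sigma/dt$, while $D$ is the convolution $\psi^2*p$.

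This freedom survives the Pumplin bound. Let $\Gamma=\Gamma_0z$ with $z=e^{-b^2/2B_{el}}$, and let $d\sigma/dt$ be a positive superposition of exponentials with slopes at most $\beta<B_{el}$. Write $G_\beta=e^{-b^2/\beta}/\pi\beta$. An exponential of slope $\beta'$ has $\psi^2\propto G_{\beta'}$, and $G_{\beta'}*G_{\beta''}=G_{\beta'+\beta''}$. Hence the same cross section is produced by all the profiles
\begin{equation}
D=\frac{\sigma\,(z-\gamma z^2)}{\pi B_{el}(2-\gamma)}
=\sigma\,G_\beta*\frac{2G_{2B_{el}-\beta}-\gamma G_{B_{el}-\beta}}{2-\gamma},\qquad
0\le\gamma\le\frac{2(B_{el}-\beta)}{2B_{el}-\beta},
\end{equation}
since the last factor is a probability density in this range. After division by $z$, the condition $D\le\Gamma-\Gamma^2$ is linear in $z$ and need only be checked at $z=0$ and $z=1$.

As an illustration, take round ISR values: $\sigma_{tot}=43$ mb, $\sigma=7$ mb, $B_{el}=13$ GeV$^{-2}$ and $\beta=9$ GeV$^{-2}$. Then $\Gamma_0=0.676$, $P(0)=0.219$ and $\sigma/\pi B_{el}=0.440$. Every $\gamma$ between 0.1 and 0.45 is admissible, and $D(0)$ ranges from 0.21 down to 0.16. In contrast, $\psi(0)^2\ge\sigma/\pi\beta>0.6$ exceeds the ceiling. Since $\gamma$ may depend on $s$, the central growth speed can have either sign for identical cross sections. It therefore cannot serve as a unitarity test.

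The test to be used instead rests on the \emph{edge condition}
\begin{equation}\label{edge}
P(b)\le C\,e^{-\mu|b-R|},\qquad \mu R\ge1 .
\end{equation}
It holds in both standard pictures of the high energy limit:
\begin{itemize}
\item Black disc, $\Gamma=1-e^{-\Omega}$. Pumplin's ceiling is at most $\min(\Omega,e^{-\Omega})\le e^{-|\ln\Omega|}$.
\item Reflecting disc, $\Gamma=2\Omega/(1+\Omega)$. Plain unitarity gives $P=4\Omega/(1+\Omega)^2\le4e^{-|\ln\Omega|}$.
\end{itemize}
If $\ln\Omega$ is concave in $b$ and $\Omega(R)=1<\Omega(0)$, comparison with the chord gives $|\ln\Omega|\ge\mu|b-R|$ with $\mu=\ln\Omega(0)/R$. For a Gaussian Regge term or an exponential Born term whose strength grows as a power of $s$, one finds
\begin{equation}\label{asym}
R\simeq r\ln s,\qquad \mu\to\const>0,\qquad C\ \text{fixed}.
\end{equation}
This is what is meant below by an edge of fixed width. Integrating (\ref{edge}) gives, for $0\le L\le R$,
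\begin{equation}\label{out}
\int_{|b-R|>L}d^2b\,P\le2\pi C\left(\frac{2R}{\mu}e^{-\mu L}+\frac{e^{-\mu R}}{\mu^2}\right)\le6\pi C\,\frac R\mu\,e^{-\mu L}.
\end{equation}
The case $L=0$ is the known limit $\sigma=O(\ln s)$.

\section{The width of the cone}

One published result is needed \cite{SP}. If $h\in L^2(\mathbf{R})$ has its spectrum in $[-k,k]$, an interval of length $2L$ contains at most a fraction $\lambda_0(kL)$ of $\int|h|^2$. Here $\lambda_0$ is the largest prolate spheroidal eigenvalue. It increases continuously from 0 to 1, and $\lambda_0(c)\le2c/\pi$. Conversely, there is a bounded function supported in the interval which has the fraction $\lambda_0(kL)$ of its spectral weight in $[-k,k]$. Define $c_\theta$ by $\lambda_0(c_\theta)=\theta$ for $0<\theta<1$, and write $\sinc x=\sin x/x$.

\medskip\noindent
{\bf Bound I.} {\em Suppose that at least a fraction $\theta$ of $\sigma$ lies at $|t|\le k^2$. For any ceiling $P$, any $0<L<R$ and any $0<\delta<\pi/L$,
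\begin{equation}\label{I}
\sigma\le\frac1{(\sqrt\theta-\sqrt\lambda)^2}\int_{|b-R|>L}d^2b\,P,\qquad
\lambda=\frac{\lambda_0((k+\delta)L)}{(1-L/R)\sinc^2\delta L}\Big(1+\frac1{2\delta R}\Big)^2,
\end{equation}
provided $\lambda<\theta$. Under the edge condition, for every $c<c_\theta$ and all sufficiently large $kR$,
\begin{equation}\label{Ia}
\sigma\le\const\cdot C\,\frac R\mu\,e^{-c\mu/k}.
\end{equation}
The constant and the threshold for $kR$ depend only on $c$ and $\theta$. The statement is false for every $c>c_\theta$.}
\medskip

Let $\chi\in L^2(\mathbf{R}^2)$ have its spectrum in $q\le k$. Its restriction $h(x)=\chi(x{\bf n})$ to a line through the origin has its spectrum in $[-k,k]$. Introduce the bounded window
\[
w(x)=\frac xR\,\sinc\delta(x-R),
\]
whose spectrum lies in $[-\delta,\delta]$. For $u=x/R\ge0$ and $N=\delta R$ one has $w(x)^2\le u(1+1/N)$, because $|v|\sinc^2Nv\le1/N$. Also $w(-x)^2\le u^2/[N(u+1)]^2\le u/4N^2$. Therefore
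\[
w(x)^2+w(-x)^2\le\frac{|x|}R\Big(1+\frac1{2\delta R}\Big)^2 .
\]
On the interval $|x-R|\le L$, on the other hand, $w(x)^2\ge(x/R)(1-L/R)\sinc^2\delta L$. Apply the prolate bound to $w(x)h(x)$ on this interval and to $w(-x)h(x)$ on its mirror image. Adding the results gives
\[
\int_{||x|-R|\le L}dx\,|x|\,|h|^2\le\lambda\int dx\,|x|\,|h|^2 .
\]
After integration over ${\bf n}$, the annulus $|b-R|\le L$ is seen to contain at most a fraction $\lambda$ of $\int|\chi|^2$.

Let $\Pi$ project on $q\le k$ and $\Theta$ on the annulus. We have shown that $\|\Pi\Theta\|=\|\Theta\Pi\|\le\sqrt\lambda$, and this holds for vector valued functions component by component. As in \cite{LP}, the two projections are now combined:
\[
\sqrt{\theta\sigma}\le\|\Pi\phi\|_2\le\|\Pi\Theta\phi\|_2+\|(1-\Theta)\phi\|_2
\le\sqrt{\lambda\sigma}+\Big(\int_{|b-R|>L}d^2b\,P\Big)^{1/2}.
\]
This proves (\ref{I}). With $L=c/k$ and $\delta=\sqrt{k/R}$ one has $\lambda\to\lambda_0(c)<\theta$ as $kR\to\infty$, and (\ref{out}) gives (\ref{Ia}).

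To prove optimality, take $\Gamma=1/(1+e^{\mu(b-R)})$. Its Pumplin ceiling lies between $\frac14e^{-\mu|b-R|}$ and $e^{-\mu|b-R|}$. Any scalar amplitude $\phi_0$ yields an isotropic $\phi$ if its rotated copies are used as separate channels of equal weight. This replaces $|\phi_0|^2$ and $|\hat\phi_0|^2$ by their angular averages. For ${\bf b}=(x,y)$, comparison with the point $(R,y)$ gives
\begin{equation}\label{geom}
|b-R|\le|x-R|+y^2/2R .
\end{equation}

Choose $c_\theta<c'<c''<c$. Let $\phi_0$ be the extremal function of $x$ on $|x-R|\le c'/k$, multiplied by the indicator function of $|y|\le m/k$. The fraction of its cross section at $q\le k$ tends to $\lambda_0(c')>\theta$ as $m\to\infty$. Fix $m$ so that this fraction exceeds $\theta$. For large $kR$ the support lies in $|b-R|\le c''/k$, by (\ref{geom}), and subtends an angle $O(1/kR)$. Normalizing the angular average to $D\le\frac14e^{-c''\mu/k}$ gives an admissible amplitude with
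\[
\sigma\ge\const\cdot(R/k)\,e^{-c''\mu/k}.
\]
This contradicts (\ref{Ia}) when $\mu/k$ is large, and completes the proof.

Bound I limits the shrinkage of any diffractive cone. Assume (\ref{asym}) and $\sigma\ge\const\cdot(\ln s)^{-p}$ with $p\ge0$. Then the median momentum transfer obeys
\begin{equation}\label{median}
\sqrt{|t|_{med}}\ \ge\ \big(c_{1/2}-o(1)\big)\,\frac{\mu}{(p+1)\ln\ln s},\qquad c_{1/2}\ge\frac\pi4 .
\end{equation}
Otherwise (\ref{Ia}) would apply along a sequence of energies with $k=c'\mu/[(p+1)\ln\ln s]$ and $c'<c<c_{1/2}$, and would give $\sigma=o((\ln s)^{-p})$. Regge shrinkage, $|t|_{med}\sim1/\ln s$, is much faster than (\ref{median}) allows.

\section{The exponential cone}

If the cross section falls exponentially in $t$, the suppression is stronger.

\medskip\noindent
{\bf Bound II.} {\em Assume the edge condition, and let $d\sigma/dt\le Ae^{Bt}$ for all $t\le0$. Define
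\[
K=\frac A{B\sigma}\ge1,\qquad B_*=\frac B{1+\mu B/R},\qquad \ell=\ln\frac{8KR^2}{B_*}.
\]
Then
\begin{equation}\label{II}
\sigma\le12\pi C\,\frac R\mu\Big(1+\frac{\mu B}R\Big)\exp\Big(-\frac{\mu^2B_*}6+\mu\sqrt{B_*\ell}\Big).
\end{equation}
The coefficient $1/6$ cannot be increased.}
\medskip

The factor $K$ measures how well the exponential describes the cone, and equals one for a pure exponential. The proof uses the Phragm\'en--Lindel\"of principle, as in Hardy's uncertainty theorem \cite{Hardy}, here with a cubic exponent.

Put $a=\mu/2$, $W=R/\mu$ and $D_0=A/\pi B^2$, so that $1/B_*=1/B+1/W$. Fix $b_0\ge R/2$ and a direction ${\bf n}$, and define
\[
g(x)=\phi(x{\bf n})\,e^{-(x-b_0)^2/2W},\qquad f(z)=\int dx\,g(x)\,e^{iz(x-R)} .
\]
The function $f$ is entire, and it obeys two estimates.

First, $\|\hat\phi\|\le\sqrt{4\pi A}\,e^{-Bq^2/2}$. Integrating over the momentum component orthogonal to ${\bf n}$ bounds the transform of $\phi(x{\bf n})$ by that of $\sqrt{D_0}\,e^{-x^2/2B}$. Convolution with the transform of the window then gives, for real $q$,
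\[
\|f(q)\|\le E_0\,e^{-B_*q^2/2},\qquad E_0=\sqrt{2\pi B_*D_0}.
\]

Second, for all real $x$,
\[
\|g(x)\|\le\sqrt C\,e^{-a|x-R|}\,e^{-(|x|-b_0)^2/2W}.
\]
For $x\ge0$ this is (\ref{edge}). For $x=-v<0$ use $\|\phi\|\le\sqrt Ce^{-a(R-v)}$ and $(v+b_0)^2/2W\ge(v-b_0)^2/2W+2av$. It follows that
\[
\|f(z)\|\le E_1=2\sqrt{2\pi WC}\qquad\text{for }|{\rm Im}\,z|\le a .
\]

Now consider $f(z)\exp[B_*(z^2/2+iz^3/6a)]$ in the strip $0\le{\rm Im}\,z\le a$. At $z=q+iy$,
\[
{\rm Re}\Big(\frac{z^2}2+\frac{iz^3}{6a}\Big)=\frac{q^2}2\Big(1-\frac ya\Big)-\frac{y^2}2+\frac{y^3}{6a}.
\]
The product is thus bounded by $E_0$ on $y=0$ and by $E_1e^{-B_*a^2/3}$ on $y=a$. In between it grows at most like $e^{B_*q^2/2}$, so the three lines theorem applies to its scalar product with any unit vector. The lower strip is treated with the opposite sign of the cubic term. For $0\le y\le a$ the result is
\[
\|f(q\pm iy)\|\le E_0\exp\Big[-\frac{\Lambda y}a+\frac{B_*y^2}2-\frac{B_*q^2}2\Big(1-\frac ya\Big)\Big],
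\]
where
\begin{equation}\label{Lam}
2\Lambda=2\ln\frac{E_0}{E_1}+\frac{2B_*a^2}3=\ln\frac{B_*D_0}{4WC}+\frac{\mu^2B_*}6 .
\end{equation}
Invert the Fourier transform at $x=b_0$ along the line ${\rm Im}\,z=\pm y$ on which $|e^{-iz(b_0-R)}|\le1$. This gives
\begin{equation}\label{point}
D(b_0)\le2D_0\exp\big(-2\Lambda y/a+B_*y^2\big),\qquad 0\le y\le a/2 .
\end{equation}

Note that $\ell>0$, since $B_*\le R/\mu$. If $\ell>\mu^2B_*/16$, the exponent in (\ref{II}) is positive and the bound follows from (\ref{out}) with $L=0$. If $\sigma\le12\pi C(R/\mu)e^{-\mu R/2}$, it follows from $B_*\le R/\mu$.

In the remaining case, (\ref{out}) shows that the annulus $|b-R|\le R/2$ carries more than half of $\sigma$. Its area is $2\pi R^2$ and $\sigma=\pi BD_0/K$, so it contains a point with
\[
D(b_0)\ge\sigma/4\pi R^2\ge2D_0e^{-\ell}.
\]
Taking $y=\sqrt{\ell/B_*}\le a/2$ in (\ref{point}) yields $2\Lambda\le\mu\sqrt{B_*\ell}$. Together with (\ref{Lam}) and $\sigma\le\pi BD_0$, this proves (\ref{II}).

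For optimality, use the same elastic profile as in Section 3, in units where $\mu=2$. Let $B$ be large and $B\le R$. The amplitude is built from a Blaschke product with a prescribed density of zeros, a device known from approximation theory \cite{TOS}. Put $d\nu=Bq^2dq/2\pi$ and define $q_n$ by $Bq_n^3/6\pi=n+\frac12$ for integer $n$. Each cell $[q_n,q_{n+1}]$ then has $\nu$-measure one. The product
\[
Z(z)=\prod_{n\ge0}\tanh\frac{\pi(q_n-z)}4\,\tanh\frac{\pi(q_n+z)}4
\]
is analytic with $|Z|\le1$ for $|{\rm Im}\,z|\le1$. On the real axis,
\[
-\ln|Z(q)|=\sum_{n=-\infty}^{\infty}\kappa(q-q_n),\qquad
\kappa(u)=\ln\coth\frac{\pi|u|}4=2\sum_{j\ \rm odd}\frac{e^{-j\pi|u|/2}}j .
\]
Termwise integration gives $\int\kappa\,du=\pi$ and $\int u^2\kappa\,du=2\pi/3$. Hence
\[
V(q)\equiv\int\kappa(q-q')\,d\nu(q')=\frac{Bq^2}2+\frac B3 .
\]

The sum is compared with this integral using the monotonicity of $\kappa$ in $|u|$. The integral over a cell not containing $q$ is at most the term belonging to its endpoint nearer to $q$. The cell containing $q$ has length at most $2q_0\le1$, so its density is at most $\rho=B(|q|+1)^2/2\pi$. Since $\kappa(u)\le\ln(1+4/\pi|u|)$, this cell contributes at most
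\[
2\rho\int_0^{1/2\rho}\kappa\,du\le1+\ln(1+8\rho/\pi).
\]
In the other direction, let $|q|\le q_0/2$. Each term except those at $\pm q_0$ is at most the integral over the adjacent cell on the side of $q$, so the sum is at most $V(q)+2\kappa(q_0/2)$. As $q_0=(3\pi/B)^{1/3}$, we obtain
\begin{equation}\label{Z}
\begin{aligned}
|Z(q)|&\le\const\cdot B\,(1+q^2)\,e^{-V(q)}&&\text{for all real }q,\\
|Z(q)|&\ge\const\cdot B^{-2/3}e^{-V(q)}&&\text{for }|q|\le q_0/2 .
\end{aligned}
\end{equation}

Let $\chi(x)$ be the inverse Fourier transform of $Z(q)e^{-q^2}$. Shifting the contour to ${\rm Im}\,z=\pm1$ gives $|\chi(x)|\le e^{-|x|}$. By (\ref{geom}) and $B\le R$, the amplitude
\[
\phi_0=\tfrac12\,\chi(x-R)\,e^{-y^2/2B}
\]
obeys $|\phi_0|^2\le\frac14e^{-2|b-R|}$, so its rotated copies are admissible. From (\ref{Z}),
\[
\frac{d\sigma}{dt}\le\const\cdot B^3e^{-2B/3}e^{Bt},\qquad
\sigma\ge\const\cdot B^{-4/3}e^{-2B/3},
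\]
where the second estimate uses only $|q_x|\le B^{-1/2}$. In particular $K=O(B^{10/3})$. Restore the units and let $\ln\mu R\ll\mu^2B\ll\mu R$. Both this example and the right hand side of (\ref{II}) then give $\ln(\mu^2\sigma)=-(1+o(1))\,\mu^2B/6$. The coefficient is therefore optimal.

\section{Single diffraction}

With masses in GeV, the pomeron term of both parametrizations has the form
\begin{equation}\label{Regge}
\frac{d^2\sigma}{d\xi\,dt}=n(s)\,F(t)\,\xi^{1-2\alpha(t)}\,\sigma_{\mathcal Pp}(M_X^2),\qquad \xi=M_X^2/s .
\end{equation}
The squared form factor is integrable and obeys $e^{b_1t}\le F(t)\le1$ for some $b_1$. This is true of both the exponential and the Donnachie--Landshoff form. Since the bounds hold for any set of final states, it suffices to consider a fixed window $M_0\le M_X\le M_1$ starting at threshold. There the longitudinal momentum transfer vanishes as $s\to\infty$, and the Good--Walker description is on its safest ground. Throughout this section (\ref{edge}) and (\ref{asym}) are assumed.

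For the renormalized flux \cite{GM}, $\alpha(t)=1+\epsilon+\alpha't$ with $\epsilon,\alpha'>0$, and $\sigma_{\mathcal Pp}=\sigma_0M_X^{2\epsilon}$. At high energy, $1/n(s)$ is the integral of $F\xi^{1-2\alpha}$ over $t$ and over $M_0^2/s\le\xi\le0.1$. Put $y=\ln(1/\xi)$ and $Y=\ln(s/M_0^2)$. The integral $\int dt\,Fe^{2\alpha'yt}$ lies between $1/(b_1+2\alpha'y)$ and $1/(2\alpha'y)$. Thus $1/n\simeq e^{2\epsilon Y}/(4\epsilon\alpha'Y)$, and the cross section in the window tends to
\begin{equation}\label{lim}
\sigma\to2\sigma_0M_0^{2\epsilon}\big[1-(M_0/M_1)^{2\epsilon}\big]>0 .
\end{equation}
Bound II applies with $A=d\sigma/dt|_{t=0}$ and $B=2\alpha'\ln(s/M_1^2)$. Since $d\sigma/dt\ge Ae^{(B+\const)t}$, one has $K\to1$ and $\ell=O(\ln\ln s)$. Unitarity therefore requires
\begin{equation}\label{power}
\sigma\le s^{-\eta+o(1)},\qquad \eta=\frac{\alpha'\mu^2}{3(1+2\alpha'\mu/r)}>0 .
\end{equation}
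This contradicts (\ref{lim}). \emph{The renormalized flux exceeds the unitarity limit by a power of $s$, whatever phases and helicities are assigned to the amplitudes.} The derivation of (\ref{power}) did not involve $n(s)$. Any prescription which only rescales the flux must therefore make low mass diffraction vanish as a power of $s$.

In the prescription of Erhan and Schlein \cite{ES}, $n$ is constant and $\alpha(t)$ depends on $s$. Their fits cover a finite range of energies, so a class of continuations has to be considered. Suppose that, with fixed positive constants,
\begin{equation}
\alpha_1\min(|t|,t_1)\le\alpha(0)-\alpha(t)\le\alpha_2|t| .
\end{equation}
This allows for the flattening at large $|t|$ in their fit by two straight lines. At each $\xi$, the integral of $Fe^{-2y(\alpha(0)-\alpha(t))}$ over $t$ is at least $1/(b_1+2\alpha_2y)$. The part with $|t|>\tau/y$ is at most
\[
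\frac{e^{-2\alpha_1\tau}}{2\alpha_1y}+e^{-2\alpha_1t_1y}\int dt\,F .
\]
Choosing $\tau$ large shows that $|t|_{med}=O(1/\ln s)$. Bound I then gives $\sigma\le\exp(-\const\cdot\sqrt{\ln s})$. But (\ref{Regge}) gives $\sigma\ge\const/\ln s$ whenever $\alpha(0)\ge1$. \emph{Every such continuation with $\alpha(0)\ge1$ violates unitarity.} One may try to escape with a linear trajectory whose slope $\alpha'(s)$ decreases. If $\alpha(0)\ge1$, the same estimate and (\ref{median}) then require $\alpha'(s)=O((\ln\ln s)^2/\ln s)$.

Some limitations should be stated.
\begin{itemize}
\item The exclusions are asymptotic. For $\mu$ of a few hundred MeV and $B\approx10$ GeV$^{-2}$, the exponent $\mu^2B/6$ is at most of order one. No violation at existing colliders is claimed, and the quality of the fits is not in question.
\item The edge condition is a hypothesis, supported by \cite{Edge,BDHH} and satisfied by the models of Section 2. The exclusions do not cover a grey disc or an edge whose width grows like $\ln s$. The black disc case also uses Pumplin's assumption on the eigenamplitudes. Inequality (\ref{I}) itself holds for any ceiling.
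\item Optimality refers to unitarity at fixed energy. Analyticity in $s$ and crossing might give more. The example of Section 4 follows an exponential only up to powers of $B$, so a strictly exponential cone might also obey a stronger bound.
\end{itemize}

\section{Summary}

The central growth speed of the diffractive profile is not determined by inclusive cross sections, but the width of the diffraction cone provides a unitarity test that is independent of phases. For a disc with a thin edge, it strengthens the Pumplin limit by the factors $\exp(-c\mu/k)$ and $\exp(-\mu^2B/6)$, with asymptotically optimal exponents. If the edge has fixed width, a diffractive cross section which falls no faster than a power of $\ln s$ cannot have its median $|t|$ shrink faster than $(\ln\ln s)^{-2}$. This excludes flux renormalization as an asymptotic unitarization scheme. It also excludes an energy dependent intercept which stays at or above one while the slope stays bounded away from zero. A consistent prescription must change the $t$ dependence of low mass diffraction or make it disappear.

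\end{document}
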